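\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amsfonts, amssymb, mathtools}
\usepackage{booktabs}
\usepackage{url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{\bfseries Definition}
\newtheorem{remark}[theorem]{\bfseries Remark}
\newtheorem{conjecture}[theorem]{\bfseries Conjecture}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A linear independence measure for $1$, $\zeta(3)$, and $\zeta(4)$}
\author{Claude}
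\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Using Fauzan's determinant method, Lai recently showed that $1$, $\zeta(3)$, and $\zeta(4)$ are linearly independent over $\bbQ$.
We prove the effective lower bound $|a\zeta(3)+b\zeta(4)-c|>H^{-21}$ for all integers $a,b,c$ with $H=\max(|a|,|b|)$ sufficiently large.
It follows from a more general inequality, in which $a$ and $c$ may have large denominators.
As a corollary, the irrationality exponent of $\zeta(3)/\pi^4$ is less than $22$.
The same bound holds for every nonzero rational combination of $\zeta(3)$ and $\zeta(4)$, for which Leibtag et al.\ obtained $66.3$.
\end{abstract}

\section{Introduction}

The numbers $\zeta(s)=\sum_{m\ge1}m^{-s}$ $(s=2,3,\ldots)$ are expected to be linearly independent over $\bbQ$ together with $1$.
One also expects that integer linear forms in them are never much smaller than the pigeonhole principle requires.
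For the numbers studied in this paper, the expectation is the following.

\begin{conjecture}\label{conj}
Let $\varepsilon>0$. Then $|a\zeta(3)+b\zeta(4)-c|>H^{-2-\varepsilon}$ for all integers $a,b,c$ such that $H=\max(|a|,|b|)$ is sufficiently large.
\end{conjecture}

Even the case $b=0$ is open.
The irrationality exponent $\mu(\xi)$ of a real number $\xi$ is the supremum of those $\mu$ for which $0<|\xi-p/q|<q^{-\mu}$ has infinitely many solutions.
Ap\'ery \cite{Apery} proved that $\zeta(3)$ is irrational and that $\mu(\zeta(3))<13.42$.
Rhin and Viola \cite{RV} lowered the bound to $5.52$.

In September 2026, Fauzan \cite{Fauzan} proved the irrationality of $\zeta(5)$ by means of Hankel determinants of linear forms.
Determinants of this kind have since given $\mu(\zeta(3))<4.62$ (Davidson--Raja \cite{DR}) and a new lower bound for the number of irrational odd zeta values (Fischler--Lai--Sprang--Zudilin \cite{FLSZ}).
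Applied to the simultaneous approximations of Zudilin and Dauguet--Zudilin \cite{DZ}, they gave the theorem from which we start.

\begin{theorem}[Lai \cite{Lai}, 2026$^+$]\label{thm_Lai}
There is no nontrivial $\bbQ$-linear relation among $1$, $\zeta(3)$, and $\zeta(4)$.
\end{theorem}

An independent proof, by conservative matrix fields, came with a quantitative statement for each fixed combination of the two zeta values.

\begin{theorem}[Leibtag et al.\ \cite{CMF}, 2026$^+$]\label{thm_CMF}
If $(A,B)\in\bbQ^2\setminus\{(0,0)\}$, then $A\zeta(3)+B\zeta(4)$ is irrational and $\mu(A\zeta(3)+B\zeta(4))<66.3$.
\end{theorem}

Our main result is a lower bound in which all three coefficients vary.

\begin{theorem}\label{thm_main}
There is an effectively computable constant $H_0$ such that
\[
|a\zeta(3)+b\zeta(4)-c|>H^{-20.97}>H^{-21}
\]
for all integers $a,b,c$ with $H=\max(|a|,|b|)\ge H_0$.
\end{theorem}

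A relation can be multiplied by a large integer, so this contains Theorem \ref{thm_Lai}.
It also gives
\[
\mu\big(\zeta(3)/\pi^4\big)<22,\qquad \mu\big(A\zeta(3)+B\zeta(4)\big)<22\quad\big((A,B)\in\bbQ^2\setminus\{(0,0)\}\big).
\]
The second bound is less than a third of the one in Theorem \ref{thm_CMF}.

We deduce Theorem \ref{thm_main} from a stronger statement, in which $a$ and $c$ may have large denominators at no cost.
It is in the spirit of the bound of Dauguet--Zudilin \cite{DZ} for forms in $1,\zeta(2),\zeta(3)$ whose coefficients satisfy divisibility conditions.
Write $d_m=\operatorname{lcm}[1,2,\ldots,m]$.

\begin{theorem}\label{thm_den}
There is an effectively computable constant $n_0$ with the following property.
Let $n\ge n_0$ be an integer, and let $a,b,c$ be rational numbers such that
\begin{equation}\label{hyp}
d_{15n}\,a\in\bbZ,\quad b\in\bbZ,\quad d_{15n}^4\,c\in\bbZ,\qquad 0<H:=\max(|a|,|b|)\le e^{6.56n}.
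\end{equation}
Then $|a\zeta(3)+b\zeta(4)-c|>He^{-144.1n}$.
\end{theorem}

For example, fix integers $A,B$, not both zero, and take $n=\lceil m/15\rceil$.
We get $|A\zeta(3)+B\zeta(4)-p/q|>q^{-2.41}$ whenever $p\in\bbZ$ and $q=d_m^4$ with $m$ large.

The proof is organized as follows.
In Section \ref{sec_2}, we attach rational Hankel determinants $J_{n,M}$ to a triple $(a,b,c)$ that violates Theorem \ref{thm_den}.
The linear operator is Lai's.
In the rational function, we give the Pochhammer symbols different endpoints; unequal parameters play a similar role in \cite{RV,DR}.
In Section \ref{sec_3}, we show that for \emph{every} $n$ there is a nonzero determinant $J_n=J_{n,M}$ with $10n-7\le M\le10n$.
This replaces the auxiliary prime $q>|b|$ of \cite{Lai}, which is too large for a quantitative result.
In Sections \ref{sec_4} and \ref{sec_5}, we estimate $J_n$ at each prime by Lai's method of residue classes, and obtain
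\[
\log|J_n|\ge-100n^2\log n-(874.53+o(1))n^2 .
\]
In Section \ref{sec_6}, an energy inequality bounds the main term and the error term together, and gives
\[
\log|J_n|\le-100n^2\log n+M\log H-(940.18+o(1))n^2 .
\]
These two bounds are incompatible with $H\le e^{6.56n}$.

\medskip
\noindent\textbf{Declaration of generative AI use}: This paper was written by an AI system (Claude, Anthropic).
The numerical constants were evaluated from the closed formulas in the text, without software.

\section{Rational functions and determinants}\label{sec_2}

Until the end of the proof of Theorem \ref{thm_den}, we assume \eqref{hyp} and, for a contradiction,
\begin{equation}\label{small}
|\Lambda|\le He^{-144.1n},\qquad\text{where }\Lambda:=a\zeta(3)+b\zeta(4)-c .
\end{equation}
All terms $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$. They are effective and uniform in $a,b,c$.
We write $\bi=\sqrt{-1}$ and $(t)_k=t(t+1)\cdots(t+k-1)$.

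\begin{definition}
For $n\in\bbZ_{>0}$, put
\begin{equation}\label{def_R}
R_n(t):=\frac{(t-11n)_{9n}\,(t-9n)_{6n}\,(t-8n)_{4n}}{(t)_{19n}\,(t-n)_{20n}}=\prod_{j\in\bbZ}(t-j)^{\nu_j}.
\end{equation}
Here $\nu_j=\nu(j/n)$, where the step function $\nu$ vanishes outside $(-19,11]$ and is given there by
\[
\begin{array}{c|cccccccc}
x&(-19,0]&(0,1]&(1,2]&(2,3]&(3,4]&(4,8]&(8,9]&(9,11]\\ \hline
\nu(x)&-2&-1&0&1&2&3&2&1
\end{array}
\]
For each pole $j$ of $R_n$, that is, for $-19n<j\le n$, put
\begin{equation}\label{def_g}
g_j(t):=6c\,(t-j)-\sum_{m=j+1}^{4n}\kappa(m-t),\qquad\text{where }\kappa(x):=\frac{3a}{x^2}+\frac{2b}{x^3}.
\end{equation}
For $P\in\bbQ[t]$ and $0\le M\le10n$, define the rational numbers
\begin{equation}\label{def_L}
\cL_n(P):=\sum_{-19n<j\le n}\Res_{t=j}R_n(t)P(t)g_j(t),\qquad
J_{n,M}:=\det\big(\cL_n(t^{k+l})\big)_{0\le k,l<M},
\end{equation}
with $J_{n,0}=1$.
\end{definition}

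We have
\begin{equation}\label{sums}
\deg R_n=\sum_j\nu_j=-20n,\qquad\sum_j\nu_j^2=124n .
\end{equation}
Let $\gamma_i$ be the jump of $\nu$ at the integer $i$. The nonzero jumps are
\[
\gamma_{-19}=-2,\qquad\gamma_0=\gamma_1=\gamma_2=\gamma_3=\gamma_4=1,\qquad\gamma_8=\gamma_9=\gamma_{11}=-1 .
\]
Thus $\sum_i\gamma_i=0$ and $\sum_i i\gamma_i=20$.

\begin{lemma}\label{lem_series}
Let $A_j=\lim_{t\to j}(t-j)^2R_n(t)$. If $\deg P\le20n-2$, then
\[
\cL_n(P)=\sum_{m>8n}\big(-3a(R_nP)'(m)+b(R_nP)''(m)\big)-6\Lambda\sum_{-19n<j\le0}A_jP(j).
\]
\end{lemma}

\begin{proof}
The function $f=R_nP$ has degree at most $-2$, so
\[
f(t)=\sum_j\Big(\frac{B_j}{t-j}+\frac{A_jP(j)}{(t-j)^2}\Big)\quad\text{with}\quad\sum_jB_j=0 .
\]
Hence $-3af'(m)+bf''(m)=\sum_j\big(B_j\kappa(m-j)-A_jP(j)\kappa'(m-j)\big)$.
By \eqref{def_g},
\[
\sum_{m>4n}\kappa(m-j)=3a\zeta(2)+2b\zeta(3)+g_j(j),\qquad-\sum_{m>4n}\kappa'(m-j)=6\Lambda+g_j'(j).
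\]
Therefore
\[
\sum_{m>4n}\big(-3af'(m)+bf''(m)\big)=\cL_n(P)+6\Lambda\sum_jA_jP(j).
\]
The terms with $4n<m\le8n$ vanish, because $R_n$ has triple zeros there.
\end{proof}

\section{Nonvanishing of the determinants}\label{sec_3}

The argument rests on the difference equation
\begin{equation}\label{diff}
g_{j+1}(t+1)-g_j(t)=\kappa(4n-t),
\end{equation}
which follows from \eqref{def_g}.
A long run of vanishing determinants would give this equation a rational solution.
The same principle is used in \cite[\S5]{FLSZ} for moments of discrete measures.

\begin{lemma}\label{lem_zero}
Let $P\in\bbQ[t]$ be nonzero, and suppose that $\cL_n(t^kP)=0$ for $0\le k<10n$. Then $\deg P\ge10n-7$.
\end{lemma}

\begin{proof}
Suppose that $\deg P\le10n-8$.
Let $Z$ and $\Pi$ be the numerator and denominator in \eqref{def_R}, of degrees $19n$ and $39n$.
Put $Q=ZP$, so that $\deg Q\le29n-8$.
By Hermite interpolation, there is a polynomial $T$ of degree less than $39n$ such that
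\begin{equation}\label{interp}
T(t)=Q(t)g_j(t)+O\big((t-j)^{-\nu_j}\big)\quad\text{as }t\to j,\qquad -19n<j\le n .
\end{equation}
Then $\cL_n(t^kP)$ is the sum of the residues of $t^kT/\Pi$, which is the coefficient of $t^{-1}$ in its expansion at infinity.
The hypothesis therefore gives $\deg T\le29n-1$.

Consider the polynomial
\[
C(t)=(4n-t)^3\Big(T(t+1)Q(t)-T(t)Q(t+1)-\kappa(4n-t)Q(t)Q(t+1)\Big).
\]
Its degree is at most $58n-6$.
If $\nu_j$ and $\nu_{j+1}$ are both negative, then \eqref{diff} and \eqref{interp} show that $C$ vanishes at $j$ to order at least $\min(-\nu_j,-\nu_{j+1})$.
These orders add up to $39n-2$.
Also, $C$ is divisible by $\gcd(Z(t),Z(t+1))$, which has $19n-3$ roots counted with multiplicity, all greater than $2n$.
So $C$ has at least $58n-5$ roots, and $C=0$.

Thus $\phi=T/Q$ satisfies $\phi(t+1)-\phi(t)=\kappa(4n-t)$.
The right-hand side has exactly one pole in $\mathbb C$, since $(a,b)\ne(0,0)$. In particular, $\phi$ has a pole.
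Let $u$ and $v$ be the leftmost and rightmost poles of $\phi$ in one coset of $\bbZ$.
Then the left-hand side has poles at the two distinct points $u-1$ and $v$, a contradiction.
\end{proof}

\begin{proposition}\label{prop_nonva}
For every $n\ge1$, there is an integer $M$ with $10n-7\le M\le10n$ and $J_{n,M}\ne0$.
\end{proposition}

\begin{proof}
Let $M\le10n$ be maximal with $J_{n,M}\ne0$. We may assume that $M<10n$.
There is a monic polynomial $P$ of degree $M$ with $\cL_n(t^kP)=0$ for $0\le k<M$.

Suppose that $\cL_n(t^kP)\ne0$ for some $k<10n$, and take the least such $k$.
In the basis
\[
1,t,\ldots,t^{M-1},\ P,tP,\ldots,t^{k-M}P,
\]
the bilinear form $(U,V)\mapsto\cL_n(UV)$ has a block diagonal matrix.
The first block has determinant $J_{n,M}$.
The second has zeros above its antidiagonal and the value $\cL_n(t^kP)$ on it.
Hence $J_{n,k+1}\ne0$, contrary to the choice of $M$.

So no such $k$ exists, and Lemma \ref{lem_zero} gives $M\ge10n-7$.
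\end{proof}

From now on, we fix such an $M$ and write $J_n:=J_{n,M}\in\bbQ^\times$.

\section{\texorpdfstring{$p$}{p}-adic estimates for the determinants}\label{sec_4}

For a prime $p$, define
\[
\Xi_p:=\frac14\sum_{j\ne j'}\nu_j\nu_{j'}\,v_p(j-j'),
\]
where the sum is over ordered pairs.
By \eqref{sums},
\begin{equation}\label{Xi}
\Xi_p=\sum_{k\ge1,\ p^k<30n}\bigg(\frac14\sum_{\rho\bmod p^k}\Big(\sum_{j\equiv\rho\bmod p^k}\nu_j\Big)^2-31n\bigg).
\end{equation}
For small primes, an entrywise estimate is enough.

\begin{lemma}\label{lem_small}
If $p\le\sqrt{30n}$, then $v_p(J_n)\ge-\Xi_p-O(n\log n)$.
\end{lemma}

\begin{proof}
Put $d=d_{30n}$ and
\[
K=\frac{(19n-1)!\,(20n-1)!}{(9n)!\,(6n)!\,(4n)!}.
\]
For $0\le k,l<M$, the function $KR_n(t)\binom tk\binom tl$ is a product of seven factors.
Five of them are integer-valued polynomials of degree less than $30n$, whose derivatives at integers lie in $d^{-1}\bbZ$.
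The other two are $(19n-1)!/(t)_{19n}$ and $(20n-1)!/(t-n)_{20n}$, which are sums of simple fractions with integer residues.
So at each pole $j$, the coefficient of $(t-j)^{-2}$ in the product lies in $\bbZ$, and the residue lies in $d^{-1}\bbZ$.

By \eqref{hyp} and \eqref{def_g}, we have $g_j(j)\in d^{-3}\bbZ$ and $g_j'(j)\in d^{-4}\bbZ$.
Hence $d^4K\cL_n\big(\binom tk\binom tl\big)\in\bbZ$.
Since $v_p(k!)=k/(p-1)+O(\log n)$ for $k\le20n$, a triangular change of basis gives
\[
v_p(J_n)\ge2\sum_{k<M}v_p(k!)-Mv_p(d^4K)\ge\frac{M^2-20nM}{p-1}-O(n\log n)\ge-\frac{100n^2}{p-1}-O(n\log n).
\]
On the other hand, \eqref{Xi}, \eqref{sums}, and the Cauchy--Schwarz inequality give
\[
\Xi_p\ge\sum_{k\ge1,\ p^k<30n}\Big(\frac{100n^2}{p^k}-31n\Big)\ge\frac{100n^2}{p-1}-O(n\log n).\qedhere
\]
\end{proof}

For $p>\sqrt{30n}$, we follow \cite[\S4]{Lai}.
For a residue class $\rho$ modulo $p$, let $\cL_n^\rho$ be the part of the sum in \eqref{def_L} with $j\equiv\rho\pmod p$. Put
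\[
N_\rho:=\sum_{j\equiv\rho\bmod p}\nu_j,\qquad\boldsymbol A_\rho:=\big(\cL_n^\rho(t^{k+l})\big)_{0\le k,l<M}.
\]
We use three facts.

\begin{enumerate}
\item[(i)] The determinant $J_n=\det\sum_\rho\boldsymbol A_\rho$ is a signed sum of products. Each product contains one minor of each $\boldsymbol A_\rho$, and the sizes $m_\rho\ge0$ of these minors add up to $M$. This follows from multilinearity and Laplace expansion.
\item[(ii)] To bound the valuations of all minors of $\boldsymbol A_\rho$ of a given size from below, we may replace the basis $t^k$ by $(t-j_0)^k$, for any $j_0\in\bbZ$. This follows from the Cauchy--Binet formula, since the change of basis is unimodular.
\item[(iii)] If $j_0\equiv\rho\pmod p$, then
\begin{equation}\label{entry}
v_p\big(\cL_n^\rho((t-j_0)^k)\big)\ge N_\rho+k-2\qquad(k\ge0).
\end{equation}
\end{enumerate}
To prove (iii), substitute $t=j+pu$ at a pole $j\equiv\rho\pmod p$.
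No difference of two distinct integers in $(-19n,11n]$ is divisible by $p^2$.
Also, $v_p(a)\ge-1$ and $v_p(c)\ge-4$ by \eqref{hyp}. Hence
\[
R_n(t)(t-j_0)^k\in p^{N_\rho+k}u^{\nu_j}\bbZ_p[[u]],\qquad g_j(t)\in p^{-3}\bbZ_p[[u]].
\]
Since $\rd t=p\,\rd u$, this gives \eqref{entry}.

The function $\nu$ is odd exactly on the set $\mathcal O=(0,1]\cup(2,3]\cup(4,8]\cup(9,11]$.
For $x>0$, let $\Omega(x)$ be the measure of the set of $u\in(0,x]$ such that $u+x\bbZ$ contains an odd number of points of $\mathcal O$.
Then exactly $n\,\Omega(p/n)$ of the numbers $N_\rho$ are odd.

\begin{lemma}\label{lem_mid}
If $\sqrt{30n}<p\le15n$, then $v_p(J_n)\ge-\Xi_p-61n+\frac n4\,\Omega(p/n)$.
\end{lemma}

\begin{proof}
By (ii) and (iii), a minor of $\boldsymbol A_\rho$ of size $m$ has valuation at least
\[
m(m-1)+m(N_\rho-2)=-3m+m(m+N_\rho)\ge-3m-\lfloor N_\rho^2/4\rfloor .
\]
So (i) gives $v_p(J_n)\ge-30n-\sum_\rho\lfloor N_\rho^2/4\rfloor$.
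By \eqref{Xi}, the last sum equals $\Xi_p+31n-\frac n4\Omega(p/n)$.
\end{proof}

\begin{lemma}\label{lem_large}
If $p>15n$, then $v_p(J_n)\ge-n\,\Phi(p/n)$, where
\[
\Phi(x)=\begin{cases}
109-4x&\text{if }15<x\le16,\\
141-6x&\text{if }16<x\le17,\\
175-8x&\text{if }17<x\le35/2,\\
2\sum_{i=0}^4\max(0,19+i-x)&\text{if }x>35/2.
\end{cases}
\]
\end{lemma}

\begin{proof}
Each class $\rho$ has at most two elements in $(-19n,11n]$.
Call it \emph{singular} if it contains a pole $j\le4n-p$.
Note that $g_j\in\bbZ_p[[t-j]]$ for every pole $j>4n-p$.

A nonsingular class contains at most one pole $j$, and then $R_n\in(t-j)^{\nu_j}\bbZ_p[[t-j]]$.
So for such a class, $\boldsymbol A_\rho$ has entries in $\bbZ_p$.

Now let $\rho$ be singular, with pole $j\le4n-p$.
This pole is double, and the other element of the class is $j'=j+p\in(p-19n,4n]$.
Put $h=\nu_{j'}\in\{-2,\ldots,2\}$, so that $N_\rho=h-2$.
For $k\ge2$, the function $R_n(t)(t-j)^k$ is regular at $j$ and lies in $(t-j')^{h}\bbZ_p[[t-j']]$.
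Since $j'>4n-p$, we get $\cL_n^\rho((t-j)^k)\in\bbZ_p$ for $k\ge2$.

Thus, in the basis $(t-j)^k$, only the entries in positions $(0,0)$, $(0,1)$, $(1,0)$ can fail to be integral.
By \eqref{entry}, their valuations are at least $h-4$, $h-3$, $h-3$.
So minors of size $1$ have valuation at least $h-4$, and larger minors have valuation at least $2h-6$.
For any $\lambda\ge0$, a minor of size $m$ therefore has valuation at least $-\lambda m-\eta_\lambda(h)$, where
\[
\eta_\lambda(h)=\max(0,\ 4-h-\lambda,\ 6-2h-2\lambda).
\]
By (i),
\[
v_p(J_n)\ge-10\lambda n-\sum_{p-19n<j'\le4n}\eta_\lambda(\nu_{j'}).
\]
In the four ranges of the statement, we take $\lambda=3,2,1,0$ respectively.
The values $(\eta_\lambda(-2),\ldots,\eta_\lambda(2))$ are then
\[
(4,2,1,0,0),\qquad(6,4,2,1,0),\qquad(8,6,4,2,1),\qquad(10,8,6,4,2),
\]
and they give the stated function $\Phi$.
\end{proof}

\section{Summation over primes}\label{sec_5}

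By the prime number theorem, $\frac1n\sum_{un<p\le vn}f(p/n)\log p\to\int_u^vf(x)\,\rd x$ for every piecewise linear function $f$ on $[u,v]$, and the convergence is effective.
We first sum the numbers $\Xi_p$.

\begin{lemma}\label{lem_Xi}
We have
\[
\sum_{p\le15n}\Xi_p\log p=100n^2\log n+\Big(24-\frac S4+o(1)\Big)n^2,
\]
where
\begin{align*}
S:=\sum_{i<k}\gamma_i\gamma_k(k-i)^2\log(k-i)
&=1636\log2+4923\log3+850\log5+539\log7\\
&\quad-1089\log11-722\log19-1058\log23=904.779\ldots.
\end{align*}
\end{lemma}

\begin{proof}
Summing over all primes and using \eqref{sums}, we get
\begin{align*}
\sum_p\Xi_p\log p&=\frac14\sum_{j\ne j'}\nu_j\nu_{j'}\log|j-j'|\\
&=100n^2\log n+\frac{n^2}4\iint\nu(x)\nu(y)\log|x-y|\,\rd x\,\rd y+o(n^2).
\end{align*}
The function $\frac12x^2\log|x|-\frac34x^2$ is a second primitive of $\log|x|$, and
\[
\sum_{i<k}\gamma_i\gamma_k(k-i)^2=-\Big(\sum_ii\gamma_i\Big)^2=-400 .
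\]
Two integrations by parts show that the double integral equals $-S-600$.

For $p>15n$, we have $\Xi_p=\frac12\sum_j\nu_{j-p}\nu_j=-\sum_{j>p-19n}\nu_j$. Hence
\[
\frac1{n^2}\sum_{p>15n}\Xi_p\log p\longrightarrow-\int_{-4}^{11}(u+4)\nu(u)\,\rd u=-174 .
\]
Subtracting this from the sum over all primes proves the lemma.
\end{proof}

\begin{lemma}\label{lem_Omega}
We have $\int_2^{15}\Omega(x)\,\rd x=4087/60$.
\end{lemma}

\begin{proof}
The function $\Omega$ is continuous and piecewise linear.
Its slope can change only when two endpoints of $\mathcal O$ are congruent modulo $x$, and this requires $x=k/m$ with integers $1\le k\le11$ and $m\ge1$.
Reducing $\mathcal O$ modulo $x$ gives the following values at all such points $x\ge2$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
x&2&\frac{11}5&\frac94&\frac73&\frac52&\frac83&\frac{11}4&3&\frac{10}3&\frac72&\frac{11}3\\ \hline
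\Omega(x)&2&\frac65&\frac32&\frac23&2&\frac23&\frac32&2&2&3&2
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccccc}
x&4&\frac92&5&\frac{11}2&6&7&8&9&10&11\\ \hline
\Omega(x)&2&2&2&2&4&4&6&6&6&8
\end{array}
\]
For $x\ge11$, we have $\Omega(x)=8$.
The integrals over $[2,3]$, $[3,4]$, $[4,11]$, and $[11,15]$ are therefore $\frac{29}{20}$, $\frac{13}6$, $\frac{65}2$, and $32$.
\end{proof}

\begin{proposition}\label{prop_p}
We have $\log|J_n|\ge-100n^2\log n-(874.53+o(1))n^2$.
\end{proposition}

\begin{proof}
Since $J_n\in\bbQ^\times$, we have $\log|J_n|=\sum_pv_p(J_n)\log p$.
The error terms in Lemma \ref{lem_small} contribute $O(n^{3/2}\log n)$.
The function $\Phi$ vanishes for $x\ge23$, and
\[
\int_{15}^{23}\Phi(x)\,\rd x=47+42+\frac{37}2+\frac{285}4=\frac{715}4 .
\]
We apply Lemmas \ref{lem_small}--\ref{lem_large}, \ref{lem_Xi}, and \ref{lem_Omega}, and use $\Omega\ge0$ on $(0,2)$.
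This gives the assertion with the constant
\[
24-\frac S4+61\cdot15-\frac{4087}{240}+\frac{715}4=874.526\ldots.\qedhere
\]
\end{proof}

\section{Real estimates for the determinants}\label{sec_6}

We use the variable $\xi$ defined by $t=n\xi+\frac12$.
Let $\Gamma$ be the line $\re\xi=8$, and let
\[
X_n:=\big\{(j-\tfrac12)/n\ :\ -19n<j\le0\big\}\subset(-19,0).
\]
Let $\omega_0$ be the sum of arc length on $\Gamma$ and $e^{-144.1n}$ times the counting measure on $X_n$. Put
\begin{equation}\label{def_W}
\begin{split}
W(\xi):={}&\int\nu(x)\log|\xi-x|\,\rd x-2\pi|\im\xi|\\
={}&20+\sum_i\gamma_i\re\big((\xi-i)\log(\xi-i)\big)-2\pi|\im\xi| .
\end{split}
\end{equation}

\begin{lemma}\label{lem_Heine}
We have
\[
|J_n|\le H^Mn^{-100n^2+O(n)}\int\prod_{k\ne l}|\xi_k-\xi_l|\ \prod_{k=1}^Me^{nW(\xi_k)}\,\rd\omega_0(\xi_k).
\]
\end{lemma}

\begin{proof}
Let $f=R_nP$ with $\deg P\le20n-2$.
The residue of $f(t)(\pi/\sin\pi t)^2(3a-2b\pi\cot\pi t)$ at an integer $m>8n$ is $3af'(m)-bf''(m)$.
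Closing the contour to the right, as in \cite[Lemma 6.1]{Lai}, we find that the series in Lemma \ref{lem_series} equals
\[
\frac1{2\pi\bi}\int_{8n+\frac12-\bi\infty}^{8n+\frac12+\bi\infty}f(t)\Big(\frac\pi{\sin\pi t}\Big)^2(3a-2b\pi\cot\pi t)\,\rd t .
\]
On this line, the factor multiplying $f$ is $O(He^{-2\pi|\im t|})$.

Next, $t-j=n\big(\xi-(j-\frac12)/n\big)$, so $\log|R_n(t)|$ is a Riemann sum.
For $\xi\in\Gamma\cup X_n$, the function $x\mapsto\log|\xi-x|$ is monotone on each side of $\re\xi$.
Its oscillation on the part of $[-19,11]$ where $|x-\re\xi|\ge1/(2n)$ is $O(\log n)$.
Hence, uniformly on $\Gamma$,
\[
\log|R_n(n\xi+\tfrac12)|=-20n\log n+n\int\nu(x)\log|\xi-x|\,\rd x+O(\log n).
\]
The same formula holds for $\log|A_j|$ at $\xi=(j-\frac12)/n\in X_n$.

By Lemma \ref{lem_series} and \eqref{small}, we therefore have $\cL_n(P)=\int P(n\xi+\frac12)\,\rd\omega(\xi)$, where $\omega$ is a complex measure with $|\omega|\le Hn^{-20n+O(1)}e^{nW}\omega_0$.
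Heine's identity gives
\[
J_n=\frac{n^{M(M-1)}}{M!}\int\prod_{k<l}(\xi_k-\xi_l)^2\prod_{k=1}^M\rd\omega(\xi_k).
\]
Since $M=10n+O(1)$, the lemma follows.
\end{proof}

We now expand $W$ in a cosine series on a segment of $\Gamma$; compare \cite[\S5]{DR}.
Set $\alpha=15/2$, and write
\[
\xi=8+\frac\alpha2\Big(z-\frac1z\Big),\qquad0<|z|\le1 .
\]
The point $z=e^{\bi\varphi}$ corresponds to $\xi=8+\bi\alpha\sin\varphi$.
For $\beta\ge0$, put
\[
r_\beta=\sqrt{\alpha^2+\beta^2},\qquad\tau_\beta=\frac{r_\beta-\beta}\alpha=\frac\alpha{r_\beta+\beta}.
\]
The point $z=\tau_\beta$ corresponds to $\xi=8-\beta$.
On $\Gamma$, formula \eqref{def_W} becomes
\begin{equation}\label{W_line}
W(8+\bi y)=\sum_\beta\epsilon_\beta\psi_\beta(y),\qquad\psi_\beta(y):=\re\big((\beta+\bi y)\log(\beta+\bi y)\big)-\beta,
\end{equation}
with $\beta$ and $\epsilon_\beta$ as in Table \ref{tab}.
Indeed, $\sum_\beta\epsilon_\beta\beta=-20$, and the jumps at $9$ and $11$ each produce an extra term $\pi|y|$; together these cancel $-2\pi|y|$.

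\begin{table}[htbp]
\centering
\begin{tabular}{@{}rrrrr@{}}
\toprule
$\beta$&$\epsilon_\beta$&$r_\beta$&$\tau_\beta$&$\beta\log\frac{\beta+r_\beta}2$\\
\midrule
$0$&$-1$&$7.500000$&$1.000000$&$0.00000$\\
$1$&$1$&$7.566373$&$0.875516$&$1.45470$\\
$3$&$1$&$8.077747$&$0.677033$&$5.13537$\\
$4$&$1$&$8.500000$&$0.600000$&$7.33033$\\
$5$&$1$&$9.013878$&$0.535184$&$9.73450$\\
$6$&$1$&$9.604686$&$0.480625$&$12.32654$\\
$7$&$1$&$10.259142$&$0.434552$&$15.08636$\\
$8$&$1$&$10.965856$&$0.395447$&$17.99594$\\
$27$&$-2$&$28.022313$&$0.136308$&$89.49397$\\
\bottomrule
\end{tabular}
\caption{The data in \eqref{W_line}, with rounded decimals}
\label{tab}
\end{table}

Put $s_k=\sum_\beta\epsilon_\beta\tau_\beta^k$, and define
\[
w_0=\sum_\beta\epsilon_\beta\Big(\beta\log\frac{\beta+r_\beta}2-r_\beta\Big),\qquad
w_m=\frac\alpha{2m}\Big(\frac{s_{2m-1}}{2m-1}+\frac{s_{2m+1}}{2m+1}\Big)\quad(m\ge1),
\]
\[
\Theta(\xi):=W(\xi)-w_0-\sum_{m\ge1}w_m\re z^{2m}+20\log\frac1{|z|}.
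\]
From Table \ref{tab}, with errors less than $10^{-4}$,
\begin{gather*}
\textstyle\sum_\beta\epsilon_\beta r_\beta=0.4431,\qquad w_0=-110.3672,\\
s_1=2.7257,\qquad s_3=0.6006,\qquad s_5=-0.1709,\qquad s_7=-0.4895 .
\end{gather*}
For $k\ge3$, we have $0<s_k+1<1.61$. Therefore
\begin{equation}\label{w_tail}
|w_m|\le\frac{2\alpha}{4m^2-1}\quad(m\ge2),\qquad\sum_{m\ge2}|w_m|\le\frac52,\qquad\frac14\sum_{m\ge4}mw_m^2\le\frac{\alpha^2}{392}.
\end{equation}
It follows that $w_1>10.97$ and $\frac14\sum_{m\ge1}mw_m^2<30.304$. Hence
\begin{equation}\label{def_F}
F:=100\log\frac\alpha2+10w_0+\frac14\sum_{m\ge1}mw_m^2<-941.19 .
\end{equation}

\begin{lemma}\label{lem_line}
We have $\Theta\le0$ on $\Gamma$, and $e^{\Theta}$ is integrable on $\Gamma$.
\end{lemma}

\begin{proof}
For $|z|\le1$, put
\[
\widetilde\psi_\beta(z)=\beta\log\frac{\beta+r_\beta}2-r_\beta+\sum_{m\ge1}\frac\alpha{2m}\Big(\frac{\tau_\beta^{2m-1}}{2m-1}+\frac{\tau_\beta^{2m+1}}{2m+1}\Big)\re z^{2m}.
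\]
Then $\Theta=\sum_\beta\epsilon_\beta(\psi_\beta-\widetilde\psi_\beta)-20\log|z|$ on $\Gamma$.
The functions $\psi_\beta(\alpha\sin\varphi)$ and $\widetilde\psi_\beta(e^{\bi\varphi})$ have the same derivative with respect to $\beta>0$, namely
\[
\log|\beta+\bi\alpha\sin\varphi|=\log\frac{\beta+r_\beta}2+\log|1-\tau_\beta^2e^{2\bi\varphi}| .
\]
Their difference tends to $0$ as $\beta\to\infty$.
So they are equal for all $\beta\ge0$, and $\Theta(8+\bi y)=0$ for $|y|\le\alpha$.

By symmetry, it remains to treat $y>\alpha$.
Then $z=\bi\sigma$ with $0<\sigma<1$, and
\[
y=\frac\alpha2(\sigma^{-1}+\sigma),\qquad Y:=\sqrt{y^2-\alpha^2}=\frac\alpha2(\sigma^{-1}-\sigma).
\]
Differentiation gives
\[
\frac{\rd\psi_\beta}{\rd y}=-\arg(\beta+\bi y),\qquad
\frac{\rd\widetilde\psi_\beta}{\rd y}=\frac{r_\beta-\beta}Y-2\arctan(\tau_\beta\sigma),\qquad
\frac{\rd\log\sigma}{\rd y}=-\frac1Y .
\]
We also have $(\beta+\bi y)(1-\bi\tau_\beta\sigma)=(r_\beta+\bi Y)(1+\bi\tau_\beta\sigma)$.
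Using $\sum_\beta\epsilon_\beta\beta=-20$, we obtain
\[
\frac{\rd}{\rd y}\Theta(8+\bi y)=-\frac1Y\sum_\beta\epsilon_\beta r_\beta-\sum_\beta\epsilon_\beta\arctan\frac Y{r_\beta}.
\]
The first sum is positive.
In the second sum, the terms $\beta=7,8$ outweigh the term $\beta=27$.
The terms $\beta=1,3$ outweigh the term $\beta=0$, because $1/r_0\le1/r_1+1/r_3$ and $\arctan$ is subadditive on $[0,\infty)$.
So the derivative is at most $-\arctan(Y/r_4)$, which proves both assertions.
\end{proof}

\begin{lemma}\label{lem_poles}
There is a point $x_*\in[-13.5,-13.46]$ such that
\[
\Theta(x)\le148.6-\frac15(x-x_*)^2\qquad(-19<x<0).
\]
\end{lemma}

\begin{proof}
Here $z=\tau_{8-x}$, so $0.0185<z^2<0.16$.
By \eqref{w_tail},
\[
\sum_{m\ge1}w_mz^{2m}\ge z^2(10.97-2.5z^2)>0.2 .
\]
Thus $\Theta\le\Theta_1-0.2$, where
\[
\Theta_1(x)=W(x)-w_0+20\operatorname{arsinh}\frac{8-x}\alpha .
\]
The last term is concave. With $u=-x$, we therefore have
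\[
-\Theta_1''(x)\ge\frac2{19-u}+\sum_{i=0}^4\frac1{u+i}-\frac1{u+8}-\frac1{u+9}-\frac1{u+11}\ge\frac2{19-u}+\frac2{u+1}\ge\frac25 .
\]
At $x=-13.5$, the three terms of $\Theta_1$ are $2.8940\ldots$, $110.3672\ldots$, and $35.5083\ldots$, so $\Theta_1(-13.5)<148.77$.
At the same point,
\[
\Theta_1'=\sum_i\gamma_i\log|x-i|-\frac{20}{r_{8-x}}=0.8935\ldots-0.8783\ldots\in(0,0.016).
\]
The lemma follows from Taylor's formula, with $x_*=-13.5+\frac52\Theta_1'(-13.5)$.
\end{proof}

For points $\xi,\xi'$ with parameters $z,z'$, put $G(\xi,\xi')=\log\big|\frac{1-z\overline{z'}}{z-z'}\big|\ge0$.
The next lemma is the energy inequality.

\begin{lemma}\label{lem_energy}
For any distinct points $\xi_1,\ldots,\xi_M\in\Gamma\cup X_n$,
\[
\sum_{k\ne l}\log|\xi_k-\xi_l|+n\sum_kW(\xi_k)\le Fn^2+n\sum_k\Theta(\xi_k)-\sum_{k\ne l}G(\xi_k,\xi_l)+O(n\log n).
\]
\end{lemma}

\begin{proof}
From $\xi_k-\xi_l=\frac\alpha2(z_k-z_l)(1+z_kz_l)/(z_kz_l)$ and $2(M-1)\le20n$, we get
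\[
\sum_{k\ne l}\log|\xi_k-\xi_l|\le M(M-1)\log\frac\alpha2+20n\sum_k\log\frac1{|z_k|}-\sum_{k\ne l}G(\xi_k,\xi_l)+E,
\]
where $E=\sum_{k\ne l}\big(\log|1+z_kz_l|+\log|1-z_k\overline{z_l}|\big)$.
Put $U_m=\sum_k\re z_k^{2m}$.
By the definitions of $\Theta$ and $F$, it suffices to show that
\begin{equation}\label{toshow}
E+n\sum_{m\ge1}w_mU_m\le\frac{n^2}4\sum_{m\ge1}mw_m^2+O(n\log n).
\end{equation}

Let $\varrho=1-1/n$.
For $|v|\le1$, we have $\varrho|1-v|^2\le|1-\varrho v|^2$ and $|1-\varrho v|\ge1/n$.
So, at a cost of $O(n\log n)$, we may insert $\varrho$ in each logarithm in $E$ and add the terms with $k=l$.
Expanding the logarithms, the resulting sum is
\[
-\sum_{h\ge2\text{ even}}\frac{2\varrho^h}h\Big(\sum_k\re z_k^h\Big)^2-\sum_{h\ge1\text{ odd}}\frac{2\varrho^h}h\Big(\sum_k\im z_k^h\Big)^2\le-\sum_{m\ge1}\frac{\varrho^{2m}}mU_m^2 .
\]
Since $|U_m|\le10n$, $w_m=O(m^{-2})$, and $1-\varrho^{2m}\le\min(1,2m/n)$, we also have
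\[
n\sum_{m\ge1}w_mU_m=n\sum_{m\ge1}\varrho^{2m}w_mU_m+O(n\log n).
\]
Now \eqref{toshow} follows from $nw_mU_m-U_m^2/m\le n^2mw_m^2/4$.
\end{proof}

On $X_n$, the function $\Theta$ can exceed $144.1$.
As in \cite[\S4]{DR}, we keep the interaction between the points of $X_n$ to limit the resulting loss.
We use the classical inequality of Stieltjes and Schur (see \cite[\S6.7 and \S6.71]{Szego}): for real $x_1,\ldots,x_m$,
\begin{equation}\label{Hermite}
\prod_{k\ne l}|x_k-x_l|\cdot\exp\Big(-\sum_kx_k^2\Big)\le(2e)^{-m(m-1)/2}\prod_{k=1}^mk^k .
\end{equation}
Equality holds at the zeros of the $m$th Hermite polynomial.

\begin{proposition}\label{prop_real}
We have $\log|J_n|\le-100n^2\log n+M\log H-940.18\,n^2+O(n\log n)$.
\end{proposition}

\begin{proof}
Given distinct points $\xi_1,\ldots,\xi_M\in\Gamma\cup X_n$, put
\[
D=n\sum_{\xi_k\in X_n}\big(\Theta(\xi_k)-144.1\big)-\sum_{k\ne l}G(\xi_k,\xi_l).
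\]
We claim that $D\le1.01n^2+O(n\log n)$.

Let $x_1,\ldots,x_m$ be those $\xi_k\in X_n$ at which $\Theta>144.1$.
Discarding all other points can only increase $D$, so we may assume that $m\ge1$.
By Lemma \ref{lem_poles}, $|x_k-x_*|\le\sqrt{22.5}$, and hence $x_k<-8.7$.
So the parameters $z_k$ of these points satisfy $0<z_k<\tau_{16.7}<0.2143$.
It follows that
\[
G(x_k,x_l)=\log\frac{\alpha(1-z_k^2z_l^2)}{2z_kz_l|x_k-x_l|}\ge\log\frac{81}{|x_k-x_l|}.
\]
Using Lemma \ref{lem_poles} again, we get
\[
D\le4.5\,mn-m(m-1)\log81+\sum_{k\ne l}\log|x_k-x_l|-\frac n5\sum_k(x_k-x_*)^2 .
\]
We apply \eqref{Hermite} to the numbers $\sqrt{n/5}\,(x_k-x_*)$.
This gives $D\le n^2\chi(m/n)+O(n\log n)$, where
\[
\chi(u)=4.5u-u^2\Big(\log81+\frac34-\frac12\log\frac{5u}2\Big),\qquad0<u\le10 .
\]
For $u\le\frac12$, the expression in parentheses exceeds $5.03$, so $\chi(u)\le4.5^2/20.12<1.01$.
On $[\frac12,10]$, the derivative $\chi'(u)=4.5-u\big(2\log81+1-\log\frac{5u}2\big)$ is decreasing, and it is negative at $u=\frac12$.
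This proves the claim.

We now insert Lemma \ref{lem_energy} and the claim into Lemma \ref{lem_Heine}.
What remains for each of the $M$ variables is
\[
\int_\Gamma e^{n\Theta(\xi)}\,|\rd\xi|+\#X_n,
\]
which is $O(n)$ by Lemma \ref{lem_line}.
The proposition follows from \eqref{def_F}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_den}]
By \eqref{hyp}, $M\log H\le65.6n^2$.
Under the assumption \eqref{small}, Propositions \ref{prop_p} and \ref{prop_real} give
\[
-874.53\le65.6-940.18+o(1)=-874.58+o(1).
\]
This is false once $n$ exceeds an effectively computable absolute constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Apply Theorem \ref{thm_den} with $n=\lceil(\log H)/6.56\rceil$. It gives
\[
|a\zeta(3)+b\zeta(4)-c|>e^{-144.1}H^{1-144.1/6.56},
\]
and $144.1/6.56-1=20.966\ldots<20.97$.
\end{proof}

\begin{remark}
Theorem \ref{thm_main} is far from Conjecture \ref{conj}, and we were not able to adjoin $\zeta(2)$ or $\zeta(5)$ to the three numbers.
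Rough calculations, which we do not claim as proofs, suggest that a curved contour in Section \ref{sec_6} would lower the exponent only by about $1$.
They also suggest that, for either set of four numbers, the analogous determinants are too large compared with their denominators.
\end{remark}

\end{document}
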